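\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{innerthm}{Theorem}
\newenvironment{theorem*}[1]{\renewcommand\theinnerthm{#1}\innerthm}{\endinnerthm}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\W}{\mathcal W}
\newcommand{\T}{\mathcal T}
\newcommand{\CP}{\mathcal{CP}_{A_S}}
\newcommand{\dn}{^{\downarrow}}
\newcommand{\hd}{\hat d}
\DeclareMathOperator{\type}{type}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}

\title{Parabolic subgroups for simplicial arrangements\\ and Artin groups of FC type}
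\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Artin groups come from reflection arrangements, but parabolic subgroups can be defined for any simplicial arrangement in a convex cone. We show that for every simplicial arrangement of FC type, and in particular for every finite one, any intersection of parabolic subgroups is parabolic. The main step of the proof also controls the geometry of the complex of parabolic subgroups. For an irreducible FC type Artin group of infinite type with connected defining graph, we show that this complex is hyperbolic of infinite diameter and that the action on it is acylindrical. This proves a conjecture of Morris-Wright in the infinite type case.
\end{abstract}

\section{Introduction}

The \emph{parabolic subgroups} of an Artin group $A_S$ are the conjugates of the subgroups $A_T$ generated by subsets $T\subset S$. They are the stabilizers in the standard actions of $A_S$ on simplicial and cubical complexes, so the way they intersect governs much of the geometry of the group.

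In \cite{CGGW}, Cumplido, Gebhardt, Gonz\'alez-Meneses and Wiest show that in a finite type Artin group the intersection of two parabolic subgroups is parabolic. In \cite[Theorem 3.1]{MW}, Morris-Wright extends this to two finite type parabolic subgroups of an FC type Artin group. M\"oller, Paris and Varghese \cite{MPV} remove the hypothesis on one of the two subgroups, Antol\'in and Foniqi \cite{AF} treat even FC type, and Cumplido, Martin and Vaskou \cite{CMV} treat large type. A recent preprint of OpenAI \cite{OAI} proves the statement for all Artin groups, using a categorical action built from the Coxeter matrix.

This paper extends the theorem of Morris-Wright in another direction, by discarding the Coxeter group. A pure Artin group is the fundamental group of the complexified complement of a reflection arrangement, and its parabolic subgroups are the conjugates of the local fundamental groups. These definitions, and the FC condition, make sense for any simplicial arrangement in an open convex cone. The arrangements of FC type include all finite simplicial arrangements, the reflection arrangements of FC type Coxeter groups, and all restrictions of these. In general such an arrangement has no symmetry and no Coxeter matrix.

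\begin{theorem*}{\ref{thm:main}}
For every simplicial arrangement of FC type, the intersection of two parabolic subgroups is a parabolic subgroup. Neither subgroup is required to be of finite type.
\end{theorem*}

The same follows for arbitrary intersections. For reflection arrangements this is a case of \cite{OAI}, which we do not use. To our knowledge the theorem is new already for the class of finite simplicial arrangements. It fails for an arrangement of five planes with aspherical complement (Remark \ref{rem:five}), so simpliciality cannot be weakened to asphericity.

The main step, Proposition \ref{prop:bridge}, describes all the finite type cosets that meet two given parabolic cosets. It also has consequences for Artin groups themselves. The \emph{complex of parabolic subgroups} $\CP$ of \cite{CGGW,MW} is an analog of the curve complex, which is hyperbolic \cite{MM} and carries an acylindrical action \cite{Bow08}. Morris-Wright conjectures that $\CP$ is hyperbolic of infinite diameter for irreducible non-cyclic FC type groups \cite[Conjecture 5.6]{MW}. She proves that the diameter is infinite when the defining graph is not a join, and Calvez and Wiest \cite{CW} prove this in finite type. Cases in which hyperbolicity is known include right-angled Artin groups \cite{KK}, types $B$, $\tilde A$ and $\tilde C$ \cite{CC}, and groups of large and hyperbolic type \cite{MP,HMS}.

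\begin{theorem*}{\ref{thm:CP}}
Let $A_S$ be an irreducible FC type Artin group of infinite type whose defining graph is connected. Then $\CP$ is hyperbolic and has infinite diameter, and the action of $A_S$ on $\CP$ is acylindrical.
\end{theorem*}

If the defining graph is disconnected then so is $\CP$ \cite[Lemma 5.2]{MW}. The theorem therefore settles the conjecture in infinite type. We do not treat the finite type case of the conjecture.

Section \ref{sec:back} introduces simplicial arrangements and their Deligne complexes. Section \ref{sec:int} proves the intersection theorem. Section \ref{sec:complex} builds a hyperbolic model for $\CP$, and Section \ref{sec:prop} proves infinite diameter and acylindricity.

\section{Background on simplicial arrangements and Deligne complexes}\label{sec:back}

We use the conventions of \cite{MW} for Artin groups. The defining graph $\Gamma$ has vertex set $S$, with an edge between $s$ and $t$ when $m_{st}<\infty$. The group is of \emph{FC type} if every clique of $\Gamma$ generates a finite type subgroup.

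Let $V$ be a real vector space of dimension $n$ and let $U\subset V$ be a nonempty open convex cone, possibly $V$ itself. Let $\A$ be a set of linear hyperplanes, each meeting $U$, which is locally finite in $U$. The components of $U\smallsetminus\bigcup\A$ are the \emph{chambers}, and the arrangement is \emph{simplicial} if they are all open simplicial cones. We assume this from now on. The following facts can be found in \cite{CMW}.
\begin{itemize}
\item The extreme rays of the chambers can be given \emph{types} in an $n$-element set $S$, so that every chamber has one ray of each type. The \emph{wall of type $s$} of a chamber is spanned by its other rays. Either this wall misses $U$, or it belongs to $\A$ and the chamber across it differs only in the ray of type $s$.
\item Any two chambers are joined by a gallery. A gallery is minimal exactly when it crosses no hyperplane twice.
\item Let $F$ be a face of a chamber and $\A_F$ the set of hyperplanes of $\A$ containing $F$. For each chamber $a$ there is a unique chamber $\rho_F(a)$ that has $F$ as a face and is not separated from $a$ by any member of $\A_F$. Minimal galleries between chambers with face $F$ stay among such chambers.
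\end{itemize}
For $T\subset S$, the \emph{$T$-face} of a chamber is the relatively open face spanned by its rays with types outside $T$. A face $F$ is \emph{spherical} if $F\subset U$. By convexity this is equivalent to $U+\spn F=V$. In that case $\A_F$ induces a finite simplicial arrangement in $V/\spn F$, the \emph{local arrangement}.

\begin{definition}
The arrangement is of \emph{FC type} if the $T$-face of a chamber is spherical whenever its $T'$-face is spherical for every $T'\subset T$ with $|T'|\le 2$.
\end{definition}

Finite simplicial arrangements, where $U=V$, are of FC type. So is the reflection arrangement of an FC type Coxeter group in the interior of its Tits cone. The condition passes to the restriction to the span of a spherical face, since the faces of the restriction are faces of the original arrangement. For the restrictions of reflection arrangements see \cite{GHLY}. All arrangements below are of FC type.

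Let $\Sigma$ be the following $2$-complex. Its vertices are the chambers. Whenever the wall of type $s$ of a chamber $a$ is in $\A$, there is a directed edge labeled $s$ from $a$ to the chamber across it. For each spherical codimension $2$ face of $a$, a $2$-cell identifies the two minimal galleries from $a$ to the opposite chamber around that face. This is the $2$-skeleton of the Salvetti complex, so $\Pi=\pi_1(\Sigma)$ is the fundamental group of $(U\times U)\smallsetminus\bigcup_{H\in\A}H\times H$ \cite{Sal,Par}.

Let $L$ be the $1$-skeleton of the universal cover of $\Sigma$. For a vertex $x$ of $L$ we write $\bar x$ for the chamber under it, and $xs$ and $xs^{-1}$ for the other ends of its outgoing and incoming edges labeled $s$, when these exist. Directed paths are called \emph{positive}.

\begin{definition}
For $T\subset S$, the \emph{residue} $R_T(x)$ is the component containing $x$ of the subgraph of $L$ with edge labels in $T$. The \emph{type} of a residue $R$ is the set of labels of its edges, and its \emph{rank} is $|\type R|$. The chambers under $R$ are those with a certain $(\type R)$-face $F_R$. We call $\spn F_R$ the \emph{flat} of $R$, and we call $R$ \emph{spherical} if $F_R$ is.

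Let $G$ be the group of automorphisms of the labeled directed graph $L$ that preserve the set of spherical residues. It acts freely on vertices and contains $\Pi$. The \emph{parabolic subgroups} of $G$ and of $\Pi$ are the stabilizers $G_R$ and $\Pi_R$ of residues.
\end{definition}

For a reflection arrangement, $L$ is the Cayley graph of $A_S$ and $G=A_S$. The residues are the cosets $gA_T$, and the spherical ones are those of finite type, so we recover the usual parabolic subgroups.

In general, an element of $G$ that takes one vertex of $R$ into $R$ stabilizes $R$. In particular $K\subset R$ implies $G_K\subset G_R$. We write $\A_R$ for $\A_{F_R}$. An edge at a vertex of $R$ lies in $R$ exactly when it crosses a hyperplane of $\A_R$.

The next lemma uses the retractions of Godelle and Paris \cite{GP}.

\begin{lemma}\label{lem:retract}
\begin{enumerate}
\item[(a)] A spherical residue is isomorphic to the graph $L$ of its local arrangement.
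\item[(b)] $R_T(x)\cap R_{T'}(x)=R_{T\cap T'}(x)$.
\item[(c)] Finitely many residues that meet pairwise have a common vertex.
\end{enumerate}
\end{lemma}

\begin{proof}
First, any two minimal galleries from $a$ to $b$ are homotopic in $\Sigma$ through minimal galleries. Suppose that they begin with different labels $s,t$, and let $F'$ be the $\{s,t\}$-face of $a$. The images of $a$ and $b$ in $V/\spn F'$ contain opposite vectors, so $F'$ is spherical and $\rho_{F'}(b)$ is opposite to $a$ around $F'$. Some minimal gallery from $a$ to $b$ passes through $\rho_{F'}(b)$, and the claim follows by induction on length.

Now let $R=R_T(x)$ and let $F$ be the $T$-face of $\bar x$. The map $\rho_F$ collapses the edges that cross hyperplanes outside $\A_F$, and sends every other edge to an edge crossing the same hyperplane. It therefore preserves minimal galleries. By the claim, it extends to a retraction of $\Sigma$ onto the subcomplex spanned by the chambers with face $F$. This subcomplex is thus $\pi_1$-injective, which gives (a), and the retraction lifts to a retraction $r\colon L\to R$.

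The image under $r$ of a path from $x$ in $R_{T'}(x)$ crosses only hyperplanes containing both the $T$-face and the $T'$-face of $\bar x$. So its labels lie in $T\cap T'$. This proves (b), and shows that $r(C)=C\cap R$ for every residue $C$ meeting $R$. If $C$ and $C'$ meet $R$ and $y\in C\cap C'$, then $r(y)\in C\cap C'\cap R$. Part (c) follows by induction.
\end{proof}

Let $E$ be a spherical residue and $s\notin\type E$. We write $s\perp E$ if all the chambers under $E$ have the same wall of type $s$.

Suppose that $xs$ and $xt$ exist and $s\perp R_{\{t\}}(x)$, and let $F$ be the $\{s,t\}$-face of $\bar x$. Modulo $\spn F$, the chambers $\bar x$ and $\overline{xt}$ fill a half-plane bounded by the wall of type $s$. As $U$ is convex and meets both sides of this wall, it maps onto the plane. Hence $F$ is spherical and lies in exactly two hyperplanes and four chambers. We then say that $s$ and $t$ \emph{commute at $x$}. This condition is symmetric, holds throughout $R_{\{s,t\}}(x)$, and implies $xst=xts$.

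\begin{lemma}\label{lem:product}
Let $E$ be a spherical residue of type $T$ and let $x\in E$.
\begin{enumerate}
\item[(a)] If $xs$ exists and $s$ commutes at $x$ with every $t\in T$, then $s\perp E$.
\item[(b)] Let $Z\subset S$ satisfy $s\perp E$ for all $s\in Z$, and let $P=R_Z(x)$. Then $R_{T\cup Z}(x)$ is the Cartesian product $E\times P$ of labeled directed graphs. Every fiber $E'=E\times\{p\}$ is spherical and satisfies $s\perp E'$ for all $s\in Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) It suffices to show that the hypothesis passes from $x$ to $xt$ for $t\in T$. Let $v$ be the ray of type $s$ of $\overline{xs}$, which is also that of $\overline{xst}=\overline{xts}$. For $t'\in T\smallsetminus\{t\}$, the ray $v$ lies on the walls of types $t$ and $t'$ of $\bar x$. The wall of type $t'$ of $\overline{xt}$ contains their intersection, so it contains $v$. Thus $t'$ and $s$ commute at $xt$.

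(b) Suppose that $s\in Z$ and $xs$ exists. Then $s$ commutes with all of $T$ at every $y\in E$. So $y\mapsto ys$ and $y\mapsto ys^{-1}$ are isomorphisms from $E$ onto residues, and these are spherical by the FC condition. The ray of type $s$ of $\overline{ys}$ does not depend on $y\in E$. For $s'\in Z\smallsetminus\{s\}$, the wall of type $s'$ of $\overline{ys}$ is spanned by this ray and the intersection of the walls of types $s$ and $s'$ of $\bar y$. So it does not depend on $y$ either, and the hypothesis passes to the two new residues.

By induction, $x\gamma\gamma'=x\gamma'\gamma$ whenever $\gamma$ and $\gamma'$ label paths from $x$ in $E$ and in $P$. Hence $(x\gamma,x\gamma')\mapsto x\gamma\gamma'$ is a well-defined surjection $E\times P\to R_{T\cup Z}(x)$. It is injective by Lemma \ref{lem:retract}(b).
\end{proof}

As for Artin groups \cite{CD}, the \emph{Deligne complex} $D$ is the cube complex whose vertices are the spherical residues and whose cubes are the intervals for inclusion. For a residue $C$, let $N(C)$ be the subcomplex spanned by the spherical residues that meet $C$.

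\begin{lemma}\label{lem:cat0}
The complex $D$ is CAT(0), and every $N(C)$ is a convex subcomplex.
\end{lemma}

\begin{proof}
The link of a vertex is the join of its upward and downward parts. The first is flag by the FC condition and the second by Lemma \ref{lem:retract}(c). Map $L$ to $D$ by sending the edge from $x$ to $xs$ to the path $\{x\},R_{\{s\}}(x),\{xs\}$. Residues are connected, and the residues inside a spherical residue span a cone in $D$. So every loop in $D$ is homotopic to the image of a loop in $L$. Loops in $L$ are generated by boundaries of $2$-cells, each of which lies in a spherical residue. Hence $D$ is simply connected, and so CAT(0).

The subcomplex $N(C)$ is connected and closed under passing to larger residues. If two lower neighbors of a vertex meet $C$ and meet each other, then their intersection meets $C$ by Lemma \ref{lem:retract}(c). So $N(C)$ contains every square of which it contains two consecutive edges, and is therefore convex.
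\end{proof}

For vertices $x,y$ of $D$, let $\W(x,y)$ be the set of hyperplanes of $D$ separating them, and let $I(x,y)$ be the union of the edge geodesics between them. We use the standard facts about medians and gates in CAT(0) cube complexes.

\begin{remark}\label{rem:hyp}
An edge $Q'\subset Q$ of $D$ has a \emph{type}, the element of $\type Q\smallsetminus\type Q'$. Parallel edges have the same type and direction, and hyperplanes of the same type do not cross. So the hyperplanes of a given type that separate two convex subcomplexes form a finite chain. An element of $G$ preserving both subcomplexes therefore stabilizes every hyperplane that separates them. In particular, an element fixing $x$ and $y$ fixes $I(x,y)$ pointwise.
\end{remark}

Finally we recall the structure of $L$ in the finite case. Write $x\le y$ if there is a positive path from $x$ to $y$.

\begin{theorem}[Deligne \cite{Del}]\label{thm:deligne}
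Suppose that $U=V$. Then $(L,\le)$ is a lattice. Let $\Delta x$ be the end of the lift at $x$ of a minimal gallery from $\bar x$ to $-\bar x$. Then $\Delta$ is an automorphism of the directed graph $L$, and $\Delta x$ is the join of the vertices $xs$ for $s\in S$. For all $x$ and $y$ we have $y\le\Delta^kx$ for large $k$.
\end{theorem}

The theorem applies to each spherical residue $R$ and gives an automorphism $\Delta_R$ of $R$. It commutes with $G_R$. It covers the antipodal map of the local arrangement, so it permutes the residues in $R$ and preserves their ranks.

For $H\in\A$, let $n_H(x,y)$ be the number of edges crossing $H$ on a path from $x$ to $y$, counted with signs. This does not depend on the path. So if $x\le y$, all positive paths from $x$ to $y$ have the same length and cross the same hyperplanes. We say that $[x,y]$ \emph{crosses} these hyperplanes. Note that a positive path lifts a minimal gallery when it crosses no hyperplane twice, which is the case when $x\le y\le\Delta x$.

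\begin{lemma}\label{lem:supp}
Suppose that $U=V$.
\begin{enumerate}
\item[(a)] Every residue $R$ is a sublattice of $L$. If $x\le z\le y$ with $x,y\in R$, then $z\in R$.
\item[(b)] For $x\le y$, let $\supp(x,y)$ be the smallest residue containing $x$ and $y$. Its type is the set of labels on any positive path from $x$ to $y$. Its flat is the intersection of the hyperplanes crossed by $[x,y]$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $x,y\in R$, then $n_H(x,y)=0$ for $H\notin\A_R$, so every positive path from $x$ to $y$ stays in $R$. Any two vertices of $R$ have upper and lower bounds in $R$, so (a) and the statement about the type follow.

Let $t_1,\dots,t_k$ be the labels of a positive path from $x$ to $y$ in order of first appearance, and let $H_i$ be the hyperplane crossed when $t_i$ first appears. Then $H_i$ contains the ray of type $t_j$ of $\bar x$ for $j>i$ but not for $j=i$. So $H_1\cap\dots\cap H_k$ has codimension $k$. The flat of $\supp(x,y)$ also has codimension $k$, and it lies in every hyperplane crossed.
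\end{proof}

\section{Intersections of parabolic subgroups}\label{sec:int}

Call two residues $K$ and $K'$ \emph{parallel} if there is a bijection $\phi\colon K\to K'$ that induces a rank-preserving bijection between the residues they contain, with $G_{\phi(B)}=G_B$ for every residue $B\subset K$. This is an equivalence relation, and $B$ is then parallel to $\phi(B)$. For example, if $K$ lies in a spherical residue $R$, then $K$ is parallel to $\Delta_RK$.

\begin{theorem}\label{thm:main}
Consider a simplicial arrangement of FC type. For any two residues $C_1$ and $C_2$ there are parallel residues $K_1\subset C_1$ and $K_2\subset C_2$ such that
\[G_{C_1}\cap G_{C_2}=G_{K_1}=G_{K_2}.\]
In particular, in both $G$ and $\Pi$, the intersection of two parabolic subgroups is parabolic.
\end{theorem}

We begin with finite arrangements. The first lemma is a form of the support-preserving property used in \cite{CGGW,GM,Gar}. Here it follows from counting hyperplanes.

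\begin{lemma}\label{lem:pos}
Suppose that $U=V$ and $h\in\Pi$. If $x\le hx$ and $y\le hy$, then $\supp(x,hx)$ and $\supp(y,hy)$ are parallel.
\end{lemma}

\begin{proof}
Let $L_h=\{z: z\le hz\}$, and write $K_z=\supp(z,hz)$ for $z\in L_h$. Since $h$ covers the identity of $\Sigma$, the numbers $n_H(z,hz)$ do not depend on $z$. So all the $K_z$ have the same flat $X$.

The set $L_h$ is closed under meets, so we may assume $x\le y$. We induct on the length of a positive path from $x$ to $y$. If $x\ne y$, choose $s$ with $xs\le y$. Let $R$ be the residue through $x$ of type $\type K_x\cup\{s\}$, and put $z=y\wedge\Delta_Rx$. As $h\in G_R$, we have $\Delta_Rx\in L_h$, and hence $z\in L_h$. Also $xs\le z\le y$ and $K_z\subset R$. It suffices to show that $K_z$ is parallel to $K_x$.

If $s\in\type K_x$, then $K_z\subset R=K_x$, and the two are equal because they have the same flat. Otherwise $X$ is a line in the local arrangement of $R$. Its two rays are $F$, the face of $K_x$, and $-F$. The wall of type $s$ of $\bar x$ does not contain $F$ and separates $\bar x$ from $\bar z$, so the face of $K_z$ is $-F$. This is also a face of $\overline{\Delta_Rx}$. The minimal gallery lifting to a path from $z$ to $\Delta_Rx$ thus crosses only hyperplanes containing $-F$, and so $\Delta_Rx\in K_z$. Hence $K_z=\Delta_RK_x$.
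\end{proof}

When $U=V$, let $C\dn$ denote the set of vertices lying below some vertex of a residue $C$. It is closed under joins. For $y\in C\dn$, the vertices of $C$ above $y$ are closed under meets, so there is a least one, $p_C(y)$. Lemma \ref{lem:supp}(a) gives
\begin{equation}\label{eq:p}
p_C(y')=p_C(y)\vee y'\qquad\text{whenever } y\le y'\in C\dn .
\end{equation}

\begin{proposition}\label{prop:finite}
Theorem \ref{thm:main} holds when $U=V$.
\end{proposition}

\begin{proof}
Let $J=C_1\dn\cap C_2\dn$ and $p_i=p_{C_i}$. The set $J$ is nonempty, countable and closed under joins. So it contains a sequence $y_0\le y_1\le\cdots$ such that every element of $J$ lies below some term. Choose $k$ with $p_i(y_0)\le\Delta^ky_0$ for $i=1,2$. By \eqref{eq:p} we have $y_j\le p_i(y_j)\le\Delta^ky_j$ for all $j$. As there are finitely many chambers, the triples $(y_j,p_1(y_j),p_2(y_j))$ lie in finitely many $\Pi$-orbits. After passing to a subsequence, they lie in one.

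The residues $\supp(y_0,y_j)$ increase with $j$, so they are eventually equal to a residue $M$, and $J\subset M\dn$. Fix a large $j$, and let $h\in\Pi$ take the initial triple to the $j$th. Then $M=\supp(y_0,hy_0)$ and $p_i(y_0)\le hp_i(y_0)\in C_i$. By Lemma \ref{lem:pos}, $M$ is parallel to
\[K_i=\supp(p_i(y_0),hp_i(y_0))\subset C_i .\]
Therefore $G_M=G_{K_1}=G_{K_2}\subset G_{C_1}\cap G_{C_2}$.

In particular $G_M$ preserves $J$. The vertices $\Delta_M^{2\ell}y_0$ lie in the $\Pi_M$-orbit of $y_0$, and every vertex of $M$ lies below one of them. So $J=M\dn$.

It remains to see that $M\dn$ determines $M$, for then $G_{C_1}\cap G_{C_2}$ stabilizes $M$. Suppose that $M'{}\dn=M\dn$, and choose $m\le m'$ with $m\in M$ and $m'\in M'$. By Lemma \ref{lem:supp}(a), both $m'$ and $\Delta_{M'}m'$ are in $M$. Their support is $M'$, so $M'\subset M$. By symmetry $M'=M$.
\end{proof}

To pass to non-spherical residues we need more than a description of stabilizers. The next lemma is the source of commutation relations.

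\begin{lemma}\label{lem:comm}
Suppose that $U=V$. Let $C$ be a residue, $y\in C\dn$, and $E=\supp(y,p_C(y))$. If $s\notin\type E$ and $ys\in C\dn$, then $s\in\type C$ and $s\perp E$.
\end{lemma}

\begin{proof}
Take a positive path $y=y_0,y_1,\dots,y_\ell=p_C(y)$, with $y_j=y_{j-1}t_j$. Put $b_j=y_j\vee ys$ and $T_j=\type\supp(y_j,b_j)$. Then $T_0=\{s\}$. Also $b_\ell\in C$ by Lemma \ref{lem:supp}(a), so $T_\ell\subset\type C$.

The map $\theta=\Delta\Delta_E^{-1}\colon E\to L$ preserves order. For $z\in E$ we have $z\le\theta z$, and $[z,\theta z]$ crosses each hyperplane outside $\A_E$ once and crosses no other. In particular $ys\le\theta y$, so $y_j\le b_j\le\theta y_j$. Thus $[y_j,b_j]$ crosses no hyperplane of $\A_E$. Comparing the paths from $y_{j-1}$ to $b_j$ through $b_{j-1}$ and through $y_j$, we see that every hyperplane crossed by $[y_{j-1},b_{j-1}]$ is crossed by $[y_j,b_j]$.

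We claim that if $t_j\notin T_j$, then $T_{j-1}=T_j$ and $t_j$ commutes at $y_{j-1}$ with every element of $T_j$. Let $v$ be the ray of type $t_j$ of $\bar y_j$. It lies in the flat of $\supp(y_j,b_j)$, and so by Lemma \ref{lem:supp}(b) in the flat of $\supp(y_{j-1},b_{j-1})$. Hence it lies on every wall of $\bar y_{j-1}$ with type in $T_{j-1}$. This means that $t_j\notin T_{j-1}$ and that $t_j$ commutes at $y_{j-1}$ with all of $T_{j-1}$. In the product given by Lemma \ref{lem:product} we have $b_j=b_{j-1}\vee y_j=b_{j-1}t_j$, and the claim follows.

Suppose that $t_k\in T_k$ for some $k$, and take the largest such $k$. By the claim, $t_k\in T_\ell\subset\type C$, and $t_k$ commutes with $t_j$ at $y_{j-1}$ for every $j>k$. Hence
\[y\le y_{k-1}=y_kt_k^{-1}\le y_{k+1}t_k^{-1}\le\dots\le y_\ell t_k^{-1}\in C,\]
which contradicts the minimality of $y_\ell$.

So the claim applies for every $j$. All the $T_j$ equal $\{s\}$, which gives $s\in\type C$, and $s$ commutes with $t_j$ at $y_{j-1}$ and at $y_j$. By descending induction on $j$ and Lemma \ref{lem:product}(a), $s$ commutes at $y_{j-1}$ with all of $t_j,\dots,t_\ell$. Therefore $s\perp E$.
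\end{proof}

We return to an arbitrary arrangement of FC type. A \emph{bridge} between $C_1$ and $C_2$ is a minimal spherical residue meeting both. For finite type Artin groups, the following statement is closely related to Huang's theorem on labeled $4$-cycles \cite{Hua}.

\begin{proposition}\label{prop:bridge}
Let $E$ be a bridge between $C_1$ and $C_2$, and let
\[Z=\{s\in\type C_1\cap\type C_2 : s\perp E\}.\]
Let $\hat E=E\times P$ be the residue obtained from $E$ and $Z$ in Lemma \ref{lem:product}(b). Then $C_i\cap\hat E=(C_i\cap E)\times P$, and the bridges between $C_1$ and $C_2$ are exactly the fibers $E\times\{p\}$.
\end{proposition}

\begin{proof}
The formula for $C_i\cap\hat E$ follows from Lemma \ref{lem:retract}(b), and it shows that every fiber is a bridge. Applying Lemma \ref{lem:product}(b) to $E$ and then to another fiber shows that all fibers give the same set $Z$, and hence the same residue $\hat E$. So we must show that $\hat E'=\hat E$ for every bridge $E'$.

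The subcomplex $N(C_1)\cap N(C_2)$ is convex, hence connected. Each of its vertices contains a bridge, and adjacent vertices contain a common bridge. We may therefore assume that $E$ and $E'$ lie in one spherical residue $Q$. It is enough to show that $E'$ is a fiber of the product computed inside $Q$, for the residues $C_i\cap Q$. Thus we may assume that $U=V$.

Let $J=C_1\dn\cap C_2\dn$ and $p_i=p_{C_i}$. For $y\in J$, let $E_y$ be the smallest residue containing $y$, $p_1(y)$ and $p_2(y)$. Choose $c_i\in C_i\cap E$ and put $y_0=c_1\wedge c_2$. Then $y_0$, $p_1(y_0)$ and $p_2(y_0)$ lie in $E$. We claim that every $y\in J$ with $y\ge y_0$ lies in $\hat E$, and that $E_y$ is the fiber through $y$.

Suppose first that such a $y$ is known to lie in $\hat E$. The order on $\hat E$ is the product order, so by \eqref{eq:p} the vertex $p_i(y)=p_i(y_0)\vee y$ lies in the fiber through $y$. This fiber is a bridge and $E_y$ meets both $C_i$, so the two are equal. Now let $ys\in J$. If $s\notin\type E_y$, then Lemma \ref{lem:comm}, applied to $C_1$ and to $C_2$, and Lemma \ref{lem:product}(a) show that $s\in Z$. In either case $ys\in\hat E$. The claim follows by induction along a positive path from $y_0$.

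Let $y_0'$ be the corresponding vertex for $E'$, and take $y=y_0\vee y_0'\in J$. Then $E_y$ is a fiber of both $\hat E$ and $\hat E'$, so $\hat E=\hat E'$.
\end{proof}

The proof of the theorem now follows a path in the Deligne complex, as in \cite{MW}, together with an induction on rank, as in \cite{CMV}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\Omega=G_{C_1}\cap G_{C_2}$. Choose a residue $R$ containing $C_1$ and $C_2$, for instance $L$. We induct on the rank of $R$ and, for fixed $R$, on the distance $d$ between $N(C_1)$ and $N(C_2)$. If $R$ has rank $0$, then $d=0$.

\emph{Case 1: $d=0$.} There is a bridge $E$. The group $\Omega$ permutes the bridges, so by Proposition \ref{prop:bridge} it stabilizes $\hat E=E\times P$. An element of $G_{\hat E}$ acts by a pair of automorphisms of the two factors. It stabilizes $C_i$ exactly when its first component stabilizes $C_i\cap E$. Proposition \ref{prop:finite}, applied to $E$ and its full automorphism group, gives parallel residues $K_i^0\subset C_i\cap E$. The residues $K_i=K_i^0\times P$ are then parallel in $L$ and have stabilizer $\Omega$.

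\emph{Case 2: $d>0$.} Let $Q,Q'$ be the first two vertices of a shortest path from $N(C_1)$ to $N(C_2)$. Since $Q'$ misses $C_1$, we have $Q'\subset Q$. Let $u$ be the type of this edge. The path lies in the convex subcomplex $N(R)$, so $Q'$ meets $R$. Moreover $u\in\type R$, since otherwise $Q'\cap R=Q\cap R$ and $Q'$ would meet $C_1$.

The hyperplane dual to this edge separates $N(C_1)$ from $N(C_2)$, so $\Omega$ stabilizes it by Remark \ref{rem:hyp}. The lower ends of its dual edges are connected by edges of types other than $u$. They therefore lie in the single residue $R_{S\smallsetminus\{u\}}(x)$, where $x\in Q'$, and $\Omega$ stabilizes this residue. Let $C$ be its intersection with $R$. Then $\Omega\subset G_C$, the rank of $C$ is less than that of $R$, and $Q,Q'\in N(C)$.

Case 1 gives parallel residues $B_1\subset C_1$ and $B_1'\subset C$ with stabilizer $G_{C_1}\cap G_C$. Induction on $d$ gives parallel residues $B_2\subset C_2$ and $B_2'\subset C$ with stabilizer $G_{C_2}\cap G_C$. So $\Omega=G_{B_1'}\cap G_{B_2'}$. Induction on rank, inside $C$, gives parallel residues $K_i'\subset B_i'$ with stabilizer $\Omega$. Each $K_i'$ is parallel to a residue $K_i\subset B_i$, which completes the proof.
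\end{proof}

If $C_1$ is spherical then so is $K_1$, and for reflection arrangements we recover \cite[Theorem 3.1]{MW}.

\begin{corollary}\label{cor:all}
In $G$ and in $\Pi$, the intersection of any family of parabolic subgroups is parabolic, and equals the intersection of a finite subfamily. Every subset lies in a smallest parabolic subgroup.
\end{corollary}

\begin{proof}
Among the intersections of finite subfamilies, choose one of the form $G_K$ with $K$ of least rank. Its intersection with another member of the family is $G_{K'}$ for some $K'\subset K$, and $K'=K$ by minimality. The same argument applies to $\Pi$.
\end{proof}

\begin{remark}\label{rem:five}
Parabolic subgroups can be defined for any finite central arrangement as the conjugates of the local fundamental groups, but the theorem then fails. Take the planes defined by $x$, $y$, $z$, $x-y$ and $x-z$. The coordinates $(x,y/x,z/x)$ identify the complex complement with the aspherical space $\mathbb C^*\times(\mathbb C\smallsetminus\{0,1\})^2$. Its fundamental group is $\langle c\rangle\times F\times F'$, with $F$ and $F'$ free of rank $2$. The local group along $x=y=0$ is $P=F\times\langle cw\rangle$, where $w\in F'$ is a loop around $\infty$. If $g\in F'$ does not commute with $w$, then $P\cap gPg^{-1}=F$. This group has trivial center, whereas every nontrivial local group has nontrivial center.
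\end{remark}

\section{The complex of parabolic subgroups}\label{sec:complex}

We first construct a hyperbolic graph for every simplicial arrangement of FC type, and then compare it with $\CP$. For two-dimensional Artin groups of hyperbolic type, a similar cone-off of the Deligne complex is due to Martin and Przytycki \cite{MP}.

\begin{definition}
Let $\hat D$ be the graph whose vertices are the spherical residues, two of which are adjacent if one contains the other or if their stabilizers intersect nontrivially. We write $\hd$ for its metric.
\end{definition}

Deducing hyperbolicity of a cone-off from a bound on rectangles is an idea of Genevois \cite{Gen}. Proposition \ref{prop:bridge} supplies the bound.

\begin{lemma}\label{lem:rect}
Let $a,a',b,b'$ be vertices of $D$ such that $\W(a,a')=\W(b,b')$ and this set is disjoint from $\W(a,b)$. Then either $\hd(a,a')\le5$, or both $\hd(a,b)$ and $\hd(a',b')$ are at most $2$.
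\end{lemma}

\begin{proof}
Every hyperplane of $\W(a,b)$ crosses every hyperplane of $\W(a,a')$, so $I(a,b')$ is the product $I(a,b)\times I(a,a')$. Choose a geodesic from $a$ to $b$ that minimizes the sum of the ranks of its vertices. Call a vertex on it a \emph{peak} if it contains both of its neighbors. If there is no peak, the geodesic descends and then ascends, and so does the parallel geodesic from $a'$ to $b'$. This gives the second alternative.

Otherwise let $Q$ be the first peak, and let $Q_1,Q_2\subset Q$ be its neighbors, joined to it by edges of types $u_1,u_2$. They are disjoint, since otherwise we could replace $Q$ by $Q_1\cap Q_2$. Let $C_i=R_{S\smallsetminus\{u_i\}}(x_i)$, where $x_i\in Q_i$. Then $C_i\cap Q=Q_i$, so $C_1\cap C_2=\emptyset$ by Lemma \ref{lem:retract}(c).

Let $Q',Q_1',Q_2'$ be the corresponding vertices on the parallel geodesic from $a'$ to $b'$. No hyperplane in $\W(a,a')$ has type $u_i$, so $Q_i'\subset C_i$. Thus both $Q$ and $Q'$ meet $C_1$ and $C_2$. By Proposition \ref{prop:bridge}, they contain fibers $E$ and $E'$ of one product $E\times P$. An element of $G_E$ fixes a vertex of $P$, so it acts trivially on $P$ and lies in $G_{E'}$. As $C_1$ and $C_2$ are disjoint, $E$ has positive rank, so $G_E\ne1$. Hence $\hd(Q,Q')\le1$.

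The paths from $a$ to $Q$ and from $a'$ to $Q'$ descend and then ascend. Therefore $\hd(a,a')\le2+1+2$.
\end{proof}

\begin{theorem}\label{thm:hyp}
There is a universal constant $\delta$ such that $\hat D$ is $\delta$-hyperbolic for every simplicial arrangement of FC type.
\end{theorem}

\begin{proof}
We use the following criterion \cite[Proposition 3.1]{Bow14}. Suppose that in a connected graph each pair of vertices $x,y$ is assigned a connected subgraph $I(x,y)$ containing them. Suppose that $I(x,y)$ has diameter at most $h$ when $x$ and $y$ are equal or adjacent, and that $I(x,y)$ lies in the $h$-neighborhood of $I(x,w)\cup I(w,y)$ for every $w$. Then the graph is hyperbolic, with a constant depending only on $h$.

We take the intervals of $D$ and $h=5$. If $x\subset y$, every vertex of $I(x,y)$ is contained in $y$. If a nontrivial element fixes $x$ and $y$, it fixes $I(x,y)$ by Remark \ref{rem:hyp}. This gives the first condition.

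For the second, let $z\in I(x,y)$. Write $\mu$ for the median, and put $m=\mu(x,y,w)$, $z_1=\mu(x,z,m)$ and $z_2=\mu(y,z,m)$. Then $z_1\in I(x,w)$ and $z_2\in I(w,y)$. Both $\W(z,z_2)$ and $\W(z_1,m)$ consist of the hyperplanes separating $\{x,z\}$ from $\{y,m\}$, while those in $\W(z,z_1)$ separate $\{x,m\}$ from $\{y,z\}$. By Lemma \ref{lem:rect}, either $\hd(z,z_2)\le5$ or $\hd(z,z_1)\le2$.
\end{proof}

From now on the arrangement is the reflection arrangement of an FC type Artin group $G=A_S$ of infinite type. The vertices of $\CP$ are the nontrivial irreducible parabolic subgroups of finite type. Two of them are adjacent if one contains the other, or if they commute and intersect trivially \cite{MW}.

\begin{lemma}\label{lem:qi}
If $\Gamma$ is connected, there is a coarsely equivariant quasi-isometry between $\hat D$ and $\CP$.
\end{lemma}

\begin{proof}
For a vertex $Q$ of $\hat D$, let $\Phi(Q)=\{g\langle s\rangle g^{-1}: g\in Q,\ s\in S\}$. For a vertex $P$ of $\CP$, let $\Psi(P)$ be the set of vertices of $D$ fixed by $P$. Both assignments are equivariant and take nonempty values.

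If $m_{st}<\infty$, then $\langle s\rangle$ and $\langle t\rangle$ are adjacent to each other or to $A_{\{s,t\}}$. As $\Gamma$ is connected, the subgroups $\langle s\rangle$ form a set of finite diameter $c$. Every element of a nontrivial $A_T$ normalizes a given irreducible component of $A_T$, so $\Phi(Q)$ has diameter at most $2c+2$.

If $Q\subset Q'$, then $\Phi(Q)\subset\Phi(Q')$. If $G_Q\cap G_{Q'}\ne1$, Theorem \ref{thm:main} gives residues of rank one in $Q$ and in $Q'$ with the same stabilizer, so $\Phi(Q)$ meets $\Phi(Q')$. Thus $\Phi$ is coarsely Lipschitz.

Each $\Psi(P)$ has $\hd$-diameter at most $1$, and is convex in $D$ by Remark \ref{rem:hyp}. If $P\subset P'$, then $\Psi(P')\subset\Psi(P)$. If $P$ and $P'$ commute, then $P'$ preserves $\Psi(P)$, so it fixes the gate in $\Psi(P)$ of any vertex of $\Psi(P')$. Thus $\Psi$ is coarsely Lipschitz.

Finally, for $P=gA_Tg^{-1}$ and $s\in T$, we have $gA_T\in\Psi(P)$, and $g\langle s\rangle g^{-1}\in\Phi(gA_T)$ is equal or adjacent to $P$. For $g\in Q$, the vertex $g\langle s\rangle\in\Psi(g\langle s\rangle g^{-1})$ is within distance $2$ of $Q$. So $\Phi$ and $\Psi$ are coarse inverses.
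\end{proof}

\section{Properties of the complex of parabolic subgroups}\label{sec:prop}

Recall that an action is \emph{acylindrical} if for every $\epsilon$ there are $\rho$ and $N$ such that, for any two points at distance greater than $\rho$, at most $N$ group elements move both points by at most $\epsilon$.

\begin{theorem}\label{thm:CP}
Let $A_S$ be an irreducible FC type Artin group of infinite type whose defining graph is connected. Then $\CP$ is hyperbolic and has infinite diameter, and the action of $A_S$ on $\CP$ is acylindrical.
\end{theorem}

By Theorem \ref{thm:hyp} and Lemma \ref{lem:qi}, it remains to show that $\hat D$ is unbounded and that the action on $\hat D$ is acylindrical. We measure distances in $\hat D$ using trees.

First note that parabolic subgroups have a well-defined rank, which increases strictly along proper inclusions (see also \cite{BP}). Indeed, if $G_K\subset G_C$, Theorem \ref{thm:main} gives parallel residues $K_1\subset K$ and $K_2\subset C$ with stabilizer $G_K$. Since $G_K$ is transitive on $K$, we have $K_1=K$. So the rank of $K$ is at most that of $C$, and equality forces $K_2=C$.

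For $u\in S$, let $\lk(u)$ and $\st(u)$ be the link and star of $u$ in $\Gamma$. Let $\T_u$ be the Bass--Serre tree of the possibly trivial splitting
\[A_S=A_{S\smallsetminus\{u\}}*_{A_{\lk(u)}}A_{\st(u)} .\]
Define an equivariant map $\tau_u\colon D\to\T_u$ by sending $gA_T$ to $gA_{\st(u)}$ if $u\in T$, and to $gA_{S\smallsetminus\{u\}}$ otherwise. It collapses the edges of types other than $u$. By the FC condition, two edges of type $u$ have the same image exactly when they are dual to the same hyperplane. So $\tau_u$ maps edge geodesics onto geodesics.

The pointwise stabilizer of a segment of $\T_u$ is parabolic by Theorem \ref{thm:main}. Call the segment \emph{rigid} if this stabilizer is trivial. Let $\kappa(a,b)$ be the largest number of rigid subsegments of $[a,b]$ with disjoint interiors. For all vertices $a,b,c$ of $\T_u$,
\begin{equation}\label{eq:kappa}
\begin{aligned}
\kappa(a,b)&\le\kappa(a,c)+\kappa(c,b)+1,\\
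\kappa(a,b)&\ge\kappa(a,c)+\kappa(c,b)\quad\text{if }c\in[a,b].
\end{aligned}
\end{equation}
Put $\kappa_u(x,y)=\kappa(\tau_ux,\tau_uy)$. This is at most $1$ when $x$ and $y$ are adjacent in $\hat D$, so
\begin{equation}\label{eq:lip}
\kappa_u(x,y)\le2\hd(x,y).
\end{equation}

The next argument is in the spirit of \cite{MO,CMM}.

\begin{lemma}
If $A_S$ is irreducible, then $\hat D$ has infinite diameter.
\end{lemma}

\begin{proof}
Since $A_S$ is of FC type and of infinite type, we can choose $u$ with $\st(u)\ne S$. Every vertex of $\T_u$ then has infinite degree, and its stabilizer is transitive on the edges at that vertex.

By Corollary \ref{cor:all}, the kernel of the action on $\T_u$ is a proper normal parabolic subgroup $A_T$, and it is the pointwise stabilizer of a finite set $\mathcal E$ of edges. The image of $A_T$ in the Coxeter group is normal, so $m_{st}=2$ for all $t\in T$ and $s\notin T$. Irreducibility gives $T=\emptyset$.

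Choose a segment $\sigma$ of positive length whose pointwise stabilizer $P$ has least rank. Then $P$ fixes every segment containing $\sigma$. Let $v$ be an endpoint of $\sigma$ and $e$ the edge of $\sigma$ at $v$. Choose an edge $e'$ at $v$ that lies outside the smallest subtree containing $v$ and $\mathcal E$, and an element $g$ fixing $v$ with $ge'=e$. Every edge of $g\mathcal E$ lies on a segment that extends $\sigma$ beyond $v$. So $P$ fixes $g\mathcal E$, and $P=1$.

Extend $\sigma$ to have even length. Its translates can then be concatenated without backtracking, so $\kappa$ is unbounded. As $\tau_u$ is onto, the lemma follows from \eqref{eq:lip}.
\end{proof}

The next lemma is a converse to \eqref{eq:lip}.

\begin{lemma}\label{lem:lower}
For every $k$ there is a $\rho$ such that $\hd(x,y)\le\rho$ whenever $\kappa_u(x,y)\le k$ for all $u\in S$.
\end{lemma}

\begin{proof}
Follow a geodesic of $D$ from $x$ to $y$. Start a new piece each time that the next edge would give the current piece a rigid image in some $\T_u$, and discard that edge. This happens at most $nk$ times, so it suffices to treat $k=0$.

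We induct on the number of types occurring in $\W(x,y)$. If there are none, then $x=y$. Otherwise let $u$ be one of them. The pointwise stabilizer of $[\tau_ux,\tau_uy]$ is a nontrivial parabolic subgroup. It contains a conjugate $g$ of a generator, and $g$ fixes some vertex $w$ of $D$. Let $Y\ni x$ and $Y'\ni y$ be the halfspaces bounded by the first and the last hyperplane of type $u$ in $\W(x,y)$. They are disjoint and $g$-invariant.

For $z\in Y$, let $z'$ be the gate of $z$ in $Y'$ and let $z''$ be the gate of $z'$ in $Y$. Then $\W(z'',z')$ is exactly the set of hyperplanes separating $Y$ from $Y'$. Let $(a,a')$ be the pair $(z'',z')$ obtained from $z=x$, and let $(b,b')$ be the pair obtained from the gate of $w$ in $Y$. The element $g$ fixes $b$ and $b'$, so $\hd(b,b')\le1$. Lemma \ref{lem:rect} applies to $a,a',b,b'$, and either alternative gives $\hd(a,a')\le5$.

The vertices $x,a,a',y$ lie in this order on a geodesic, and the type $u$ occurs in neither $\W(x,a)$ nor $\W(a',y)$. The induction hypothesis bounds $\hd(x,a)$ and $\hd(a',y)$.
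\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CP}]
Only acylindricity of the action on $\hat D$ remains. Fix an integer $\epsilon\ge0$, put $c=2\epsilon$ and $k=4c+6$, and take $\rho$ from Lemma \ref{lem:lower}. If $\hd(x,y)>\rho$, there is a $u$ with $\kappa_u(x,y)>k$. Let $a=\tau_ux$ and $b=\tau_uy$. By \eqref{eq:lip}, it suffices to bound the size of the symmetric set
\[\Lambda=\{g\in A_S:\kappa(a,ga)\le c\text{ and }\kappa(b,gb)\le c\}.\]

Identify $[a,b]$ with an interval of integers and divide it into rigid segments by points $a=a_0<\dots<a_k=b$. Let $\sigma=[a_{c+1},a_{3c+5}]$. For $g\in\Lambda$, the projection of $ga$ to $[a,b]$ precedes $\sigma$ and the projection of $gb$ follows it. So $g[a,b]$ contains $\sigma$, with the same orientation. Applying this to $g^{-1}$, we see that $g$ maps $\sigma$ into $[a,b]$ by a translation, say by $t(g)\in\mathbb Z$. Since $\sigma$ is rigid, $t$ is injective on $\Lambda$.

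Let $m=a_{2c+3}$. If $t(g)\ge0$, then \eqref{eq:kappa} gives
\[\kappa(a,m)+\kappa(m,gm)\le\kappa(a,gm)\le\kappa(a,ga)+\kappa(ga,gm)+1\le c+\kappa(a,m)+1 .\]
If $t(g)<0$, we use $b$ in place of $a$. In both cases $\kappa(m,gm)\le c+1$, and so $gm$ lies in the interior of $\sigma$.

Assume that $\Lambda\ne\{1\}$, and let $\lambda=t(g)-t(g')$ be the least positive difference of two values of $t$. It is less than the length of $\sigma$, because $1\in\Lambda$. The element $h=g'^{-1}g$ sends $p$ to $p+\lambda$ whenever both points lie in $\sigma$. Hence $h$ is hyperbolic with translation length $\lambda$, and its axis contains $\sigma$.

For a vertex $p$ on the axis, let $P_j$ be the pointwise stabilizer of $[p,h^jp]$. These parabolic subgroups decrease, and $P_1$ has rank less than $n$. So $P_j=P_{j+1}$ for some $1\le j\le n$. Then $P_j\subset hP_jh^{-1}$, and the two are equal because they have the same rank. It follows that $P_j$ fixes the whole axis, and is therefore trivial.

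Thus every subsegment of $\sigma$ of length $n\lambda$ is rigid. Since $\kappa(m,gm)\le c+1$, we get $|t(g)|<(c+2)n\lambda$ for all $g\in\Lambda$. Distinct values of $t$ differ by at least $\lambda$, so $|\Lambda|\le2(c+2)n$.
\end{proof}

Two natural statements lie beyond these methods. We do not know whether Theorem \ref{thm:main} holds for all simplicial arrangements, with no FC hypothesis, as it does for reflection arrangements by \cite{OAI}. Also, when $A_S$ has finite type the graph $\hat D$ is bounded, so our arguments say nothing about the hyperbolicity of $\CP$ in that case.

\begin{thebibliography}{99}

\bibitem{AF} Y. Antol\'in and I. Foniqi. Intersection of parabolic subgroups in even Artin groups of FC-type. \emph{Proc. Edinb. Math. Soc.} 65, 2022.

\bibitem{BP} M. Blufstein and L. Paris. Parabolic subgroups inside parabolic subgroups of Artin groups. \emph{Proc. Amer. Math. Soc.} 151, 2023.

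\bibitem{Bow08} B. Bowditch. Tight geodesics in the curve complex. \emph{Invent. Math.} 171, 2008.

\bibitem{Bow14} B. Bowditch. Uniform hyperbolicity of the curve graphs. \emph{Pacific J. Math.} 269, 2014.

\bibitem{CC} M. Calvez and B. Cisneros de la Cruz. Curve graphs for Artin--Tits groups of type $B$, $\tilde A$ and $\tilde C$ are hyperbolic. arXiv:2003.04796.

\bibitem{CW} M. Calvez and B. Wiest. Hyperbolic structures for Artin--Tits groups of spherical type. arXiv:1904.02234.

\bibitem{CD} R. Charney and M. Davis. The $K(\pi,1)$-problem for hyperplane complements associated to infinite reflection groups. \emph{J. Amer. Math. Soc.} 8, 1995.

\bibitem{CMM} R. Charney, A. Martin and R. Morris-Wright. Acylindrical hyperbolicity for Artin groups with a visual splitting. arXiv:2404.11393.

\bibitem{CGGW} M. Cumplido, V. Gebhardt, J. Gonz\'alez-Meneses and B. Wiest. On parabolic subgroups of Artin--Tits groups of spherical type. \emph{Adv. Math.} 352, 2019.

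\bibitem{CMV} M. Cumplido, A. Martin and N. Vaskou. Parabolic subgroups of large-type Artin groups. \emph{Math. Proc. Cambridge Philos. Soc.} 174, 2023.

\bibitem{CMW} M. Cuntz, B. M\"uhlherr and C. Weigel. Simplicial arrangements on convex cones. arXiv:1505.08024.

\bibitem{Del} P. Deligne. Les immeubles des groupes de tresses g\'en\'eralis\'es. \emph{Invent. Math.} 17, 1972.

\bibitem{Gar} O. Garnier. Parabolic subgroups of complex braid groups: the remaining case. Preprint, 2024.

\bibitem{GHLY} O. Garnier, E. Heng, A. Licata and O. Yacobi. Normalisers of parabolic subgroups of Artin--Tits groups and Tits cone intersections. arXiv:2509.21915.

\bibitem{Gen} A. Genevois. Coning-off CAT(0) cube complexes. \emph{Ann. Inst. Fourier} 71, 2021.

\bibitem{GP} E. Godelle and L. Paris. $K(\pi,1)$ and word problems for infinite type Artin--Tits groups, and applications to virtual braid groups. \emph{Math. Z.} 272, 2012.

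\bibitem{GM} J. Gonz\'alez-Meneses and I. Marin. Parabolic subgroups of complex braid groups. arXiv:2208.11938.

\bibitem{HMS} M. Hagen, A. Martin and A. Sisto. Extra-large type Artin groups are hierarchically hyperbolic. arXiv:2109.04387.

\bibitem{Hua} J. Huang. Labeled four cycles and the $K(\pi,1)$-conjecture for Artin groups. arXiv:2305.16847.

\bibitem{KK} S. Kim and T. Koberda. The geometry of the curve graph of a right-angled Artin group. \emph{Internat. J. Algebra Comput.} 24, 2014.

\bibitem{MP} A. Martin and P. Przytycki. Acylindrical actions for two-dimensional Artin groups of hyperbolic type. arXiv:1906.03154.

\bibitem{MM} H. Masur and Y. Minsky. Geometry of the complex of curves I: hyperbolicity. \emph{Invent. Math.} 138, 1999.

\bibitem{MO} A. Minasyan and D. Osin. Acylindrical hyperbolicity of groups acting on trees. \emph{Math. Ann.} 362, 2015.

\bibitem{MPV} P. M\"oller, L. Paris and O. Varghese. On parabolic subgroups of Artin groups. \emph{Israel J. Math.} 261, 2024.

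\bibitem{MW} R. Morris-Wright. Parabolic subgroups in FC-type Artin groups. \emph{J. Pure Appl. Algebra} 225, 2021. Numbering follows the June 2019 version, arXiv:1906.07058.

\bibitem{OAI} OpenAI. Parabolic intersections in Artin groups. Preprint, github.com/openai/math, September 2026.

\bibitem{Par} L. Paris. $K(\pi,1)$ conjecture for Artin groups. \emph{Ann. Fac. Sci. Toulouse Math.} 23, 2014.

\bibitem{Sal} M. Salvetti. Topology of the complement of real hyperplanes in $\mathbb C^N$. \emph{Invent. Math.} 88, 1987.

\end{thebibliography}

\end{document}
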